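\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\NM}{\mathbb{N}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\XM}{\mathbb{X}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\dd}{\mathfrak{d}}

\title{On the range of validity of the Kleshchev-Ram conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the decomposition numbers of the Khovanov-Lauda-Rouquier
algebras of types $D_4$ and $A_5$ in every characteristic $p$: they are
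those of $SL_2$. The smallest counterexamples to the Kleshchev-Ram
conjecture in these types have heights exactly $5p$ and $8p$. Every
Dynkin quiver containing $D_5$ or $A_6$ has a counterexample of height
$O(\sqrt p)$, so that no bound of James type is possible. If the rank is
allowed to grow, height $O(\log p)$ suffices.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a simply-laced Dynkin quiver and let $R(d)$ be the
Khovanov-Lauda-Rouquier (KLR) algebra attached to a dimension vector $d$.
In characteristic zero the characters of the simple $R(d)$-modules are
given by the dual canonical basis. Kleshchev and Ram
\cite[Conjecture 7.3]{KR} conjectured that these modules stay simple
modulo every prime, that is, that the decomposition numbers are trivial.
Williamson \cite{W1} disproved this in type $A_5$ for $p=2$. Using
examples of Polo, he also disproved it in type $A_{8p-1}$ for every $p$.

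The conjecture was modelled on that of James, which only concerns primes
exceeding a bound linear in the size of the problem. So one may hope to
repair it by adding such a bound (compare \cite[\S2.6]{BKM}). To make
this precise, let $h_Q(p)$ be the smallest height $\sum d_i$ for which
$R(d)$ has non-trivial decomposition numbers in characteristic $p$. We
set $h_Q(p)=\infty$ if there is no such $d$.

Here is what was known. McNamara \cite{Mc2} proved that simple modules
corresponding to cluster monomials stay simple modulo $p$. He deduced
that $h_Q(p)=\infty$ in type $A_r$ for $r\le4$. Polo's generalisation of
the Kashiwara-Saito singularity (see \cite[\S3]{BT}) involves
$p\times p$ matrices, and leads to upper bounds which are at best linear
in $p$. Williamson's torsion explosion \cite{W2}, transported to quivers
as in \cite[\S4.1]{W1}, gives counterexamples of height $O((\log p)^2)$
on quivers whose rank grows with $p$.

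Our first result settles the first two types beyond $A_4$. In types
$D_4$ and $A_5$ let $\delta$ be the dimension vector which is $1$ on the
leaves and $2$ elsewhere. We compare dimension vectors entrywise.

\begin{thm}\label{thm:tame}
Let $Q$ be of type $D_4$ or $A_5$. For every simple $R(d)$-module in
characteristic zero there is an integer $n\ge0$ with $n\delta\le d$ such
that, for every $p$, its reduction modulo $p$ has the same composition
multiplicities as the Weyl module $\Delta(n)$ for $SL_2$.

In particular the decomposition numbers are all $0$ or $1$, and they are
trivial unless $d\ge p\delta$. They are non-trivial for $d=p\delta$.
\end{thm}

The simple characters themselves are given in Theorem
\ref{thm:steinberg} and \S\ref{sec:prooftame}. So a sharp analogue of
the James conjecture holds in these two types. Our second result shows
that it holds in no larger type.

\begin{thm}\label{thm:main}
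Let $p$ be any prime.
\begin{enumerate}
\item We have $h_{D_4}(p)=5p$ and $h_{A_5}(p)=8p$.
\item If $Q$ is not of type $D_4$ or $A_r$ with $r\le5$, then
$h_Q(p)\le66\sqrt p$.
\item If $n^m>p+1$, then there is a counterexample in type $A_{16m-7}$
with all $d_i\le8n+8$.
\end{enumerate}
\end{thm}

Thus $h_Q(p)$ is infinite, linear in $p$, or $O(\sqrt p)$, according as
the preprojective algebra of $Q$ is of finite, tame or wild type. Part
(3) gives $h_{A_{16m-7}}(p)=O(p^{1/m})$ for fixed $m$. Taking $n=2$
instead gives, for every $p$, a counterexample of height at most
$384\lceil\log_2(p+2)\rceil$. In the wild types we only prove upper
bounds, and we do not know the true growth of $h_Q(p)$.

The proof of Theorem \ref{thm:tame} rests on McNamara's theorem, on the
$R$-matrices of Kang, Kashiwara, Kim and Oh, and on the link with
tubular algebras due to Geiss, Leclerc and Schr\"oer. It shows that
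certain imaginary simple modules, the first examples of which are due to
Leclerc \cite{Le}, behave like the natural representation of $SL_2$.
Chebyshev polynomials occur in a similar way in the cluster algebra of
the Kronecker quiver \cite{La}. Symmetric groups act on powers of
imaginary modules in affine type in \cite{KM}. Related families in types
$A_5$ and $D_4$ were studied in characteristic zero by Baumann \cite{Ba}.

All our counterexamples come from Theorem \ref{thm:schubert}, which
turns a Schubert problem on a Dynkin diagram into an intersection form.
The idea of realising Schubert calculus in $1\times1$ intersection
forms, and of then using products in $SL_2(\ZM)$, comes from \cite{W2}.
The example with $d=p\delta$ in type $A_5$ should be regarded as a form
of Polo's; what is new there is its minimality.

\section{KLR algebras and cluster algebras}

In this section we collect the facts about convolution products that we
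need. We then describe the part of the cluster algebra which is not
accounted for by cluster monomials.

\subsection{Convolution products}

Simple $R(d)$-modules are absolutely simple. So in this section and the
next we may work over an algebraically closed field of characteristic
$p\ge0$. We forget gradings: modules are finite dimensional, with
nilpotent action of the polynomial generators.

Convolution $\circ$ is exact. The complexified Grothendieck ring is the
coordinate ring $\AC$ of a maximal unipotent subgroup of the group of
type $Q$. This is a polynomial ring, graded by dimension vectors, and
reduction modulo $p$ preserves classes in $\AC$.

A simple module $X$ is \emph{real} if $X\circ X$ is simple. We write
$M\nabla N$ for the head of $M\circ N$. To simple modules $M,N$ one
attaches an integer $\Lambda(M,N)$, the degree of the $R$-matrix, and
\[
\dd(M,N):=\tfrac12\big(\Lambda(M,N)+\Lambda(N,M)\big)\in\NM .
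\]
The following facts hold over any field; see \cite{KKKO1} and
\cite[\S\S2.2, 3.1, 3.2, 4.1]{KKKO2}. Here $M,N,X$ are simple and $X$ is
real.

\begin{itemize}
\item[(K1)] If $A\to B\circ M$ and $M\circ C\to D$ are non-zero, then so
is the composite $A\circ C\to B\circ M\circ C\to B\circ D$. The mirror
image statement also holds.
\item[(K2)] The $R$-matrix $r$ is an endomorphism of $M\circ M$ whose
square is a scalar. It satisfies $r_1r_2r_1=r_2r_1r_2$ on $M^{\circ3}$.
If $r$ is a scalar then $M$ is real.
\item[(K3)] The modules $X\circ N$ and $N\circ X$ have simple heads and
socles. The maps $N\mapsto X\nabla N$ and $N\mapsto N\nabla X$ are
injective on isomorphism classes. The module $X\circ N$ is simple if and
only if $\dd(X,N)=0$, in which case we say that $X$ and $N$
\emph{commute}. It has length two if $\dd(X,N)=1$.
\item[(K4)] If $S$ is a composition factor of $M\circ N$, then
$\Lambda(X,S)\le\Lambda(X,M)+\Lambda(X,N)$. The same holds for
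$\Lambda(-,X)$.
\item[(K5)] We have $\Lambda(X,X\nabla N)=\Lambda(X,N)$, and
$\Lambda(X,-)$ is strictly smaller on all other composition factors of
$X\circ N$. The same holds for $\Lambda(-,X)$ and $N\nabla X$.
\end{itemize}

\subsection{Cluster monomials}

The ring $\AC$ is a cluster algebra. We include the frozen variables in
every cluster, and do not invert them. Distinct cluster variables are
non-associate irreducible elements of $\AC$ \cite{GLS4}.

By \cite[Theorem 1.1]{Mc2}, in every characteristic each quantum cluster
monomial is the class of a graded simple module, up to shift. Hence
cluster monomials are classes of real simple modules, and those from one
cluster commute. For commuting modules, $\Lambda$ is read off from the
$q$-commutation of their classes. So the compatibility condition for
quantum seeds says:

\begin{itemize}
\item[(K6)] If $[X][X']=[S]+[S']$ is an exchange relation, then
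$|\Lambda(X,S)-\Lambda(X,S')|=2$.
\end{itemize}

\subsection{Kronecker families}

A \emph{Kronecker family} consists of a set $\Sigma$ of cluster
variables, distinct cluster variables $x_k$ for $k\in\ZM$, and a
homogeneous element $z\in\AC$ of non-zero weight. We require that each
$\Sigma\sqcup\{x_k,x_{k+1}\}$ is a cluster, and that
\begin{equation}\label{eq:kron}
x_{k-1}x_{k+1}=g_kx_k^2+m_k,\qquad zx_k=f_kx_{k+1}+f'_kx_{k-1}.
\end{equation}
Here the first equation is the exchange relation, and $g_k,m_k,f_k,f'_k$
are monomials in $\Sigma$. We call such monomials \emph{coefficients}.

Expanding $zx_kx_{k+1}$ in two ways as a polynomial in $x_k$ and
$x_{k+1}$ gives
\begin{equation}\label{eq:coeff}
f_k=f_{k+1}g_{k+1},\qquad f'_{k+1}=f'_kg_k,\qquad f'_km_k=f_{k+1}m_{k+1}.
\end{equation}
Hence $f:=f_kf'_{k+1}$ does not depend on $k$. Its weight is twice that
of $z$. We also have
\begin{equation}\label{eq:z}
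z=\frac{f_0x_1^2+f'_0g_0x_0^2+f'_0m_0}{x_0x_1}.
\end{equation}

\subsection{Preprojective algebras}

Let $\Pi$ be the preprojective algebra of $Q$ over $\CM$. To a
$\Pi$-module $W$ one attaches $\varphi_W\in\AC$, of weight
$\underline{\dim}\,W$. We use the following facts from
\cite{GLS1,GLS2,GLS3,CBS}.

\begin{itemize}
\item[(P1)] We have $\varphi_{W\oplus W'}=\varphi_W\varphi_{W'}$. If
$\dim\Ext^1(W,W')=1$, then $\varphi_W\varphi_{W'}=\varphi_E+\varphi_{E'}$,
where $E,E'$ are the non-split extensions in the two directions.
\item[(P2)] The generic values of $\varphi$ on the irreducible components
of the module varieties form a basis of $\AC$. A generic module in a
component is a direct sum of indecomposables, with no extensions between
distinct summands. Each summand is generic in a component, and these
components are uniquely determined. The orbit of $W$ has codimension
$\frac12\dim\Ext^1(W,W)$.
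\item[(P3)] Clusters correspond to the basic maximal rigid modules which
can be reached by mutation from a standard one. Frozen variables
correspond to projectives. The two middle terms of an exchange have no
common summand.
\item[(P4)] The algebra $\Pi$ has finite representation type in type
$A_r$ for $r\le4$, and is tame in types $D_4$ and $A_5$.
\end{itemize}

Now suppose that $Q$ is of type $D_4$ or $A_5$. Then the stable category
of $\Pi$ is triangle equivalent to the cluster category
$\mathcal C=D^b(\operatorname{coh}\XM)/\tau^{-1}[1]$ of the tubular
weighted projective line $\XM$ with weights $(w_1,w_2,w_3)=(3,3,3)$ or
$(2,3,6)$ respectively \cite{BG,GG}. The indecomposable objects of
$\mathcal C$ are the indecomposable sheaves, and
\[
\Ext^1_{\mathcal C}(E,F)=\Ext^1(E,F)\oplus\Ext^1(F,E)^*.
\]
The cluster-tilting objects are the tilting sheaves, and their exchange
graph is connected \cite{BKL}. In particular $\varphi_W$ is a cluster
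monomial for every rigid $W$.

\begin{prop}\label{prop:span}
In types $D_4$ and $A_5$ the ring $\AC$ is spanned by cluster monomials
and elements $uz^n$. Here $u$ is a coefficient in a Kronecker family
whose element $z$ has weight at least $\delta$.
\end{prop}

\begin{proof}
Take $W$ very general in a component. By (P2) it suffices to treat
$\varphi_W$, and we may assume that $W$ is not rigid. Write
$W=W_0\oplus W_1\oplus\dots\oplus W_n$, with $W_0$ rigid and the other
$W_j$ indecomposable and not rigid.

\emph{The weights.} We claim that there are only finitely many
$\Pi$-modules of dimension $d$ if $d\not\ge\delta$. If some $d_i=0$ this
follows from (P4). Otherwise $d_i=1$ at an inner vertex $i$. Loops at $i$
act nilpotently, and so act by zero. Hence the restriction of a module to
each branch at $i$ (including $i$) is a preprojective algebra module of
type $A_r$ with $r\le4$. These restrictions determine the module up to
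isomorphism, which proves the claim. By (P2) the generic modules of such
a dimension are rigid. So $\underline{\dim}\,W_j\ge\delta$ for $j\ge1$.

\emph{The sheaves.} All indecomposable sheaves lie in tubes, and only
countably many lie outside the homogeneous tubes. So $W_j$ lies in a
homogeneous tube for $j\ge1$. By tameness its orbit has codimension one.
Hence $\dim\Ext^1_{\mathcal C}(W_j,W_j)=2$, and $W_j$ is quasi-simple.

After applying an autoequivalence of $D^b(\operatorname{coh}\XM)$ we may
assume that $W_1$ is the simple sheaf at an ordinary point \cite{LM}.
This sheaf has extensions with every non-zero vector bundle. Hence all
non-projective summands of $W$ are torsion sheaves, and each $W_j$ with
$j\ge1$ is an ordinary simple sheaf.

Complete the non-projective summands of $W_0$ to a maximal rigid torsion
sheaf $T$. It has $w_i-1$ summands in the tube of rank $w_i$, and one
simple sheaf of that tube is not a composition factor of $\tau T$
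\cite{BMV}. Choose a line bundle $\LC$ which maps onto these three simple
sheaves. Let $\LC_k$ be its twist by $k$ times an ordinary point. Then
$\Ext^1(T,\LC_k)=\Hom(\LC_k,\tau T)^*=0$. So $T\oplus\LC_k\oplus\LC_{k+1}$
is rigid with $2+\sum(w_i-1)$ summands, and hence is tilting.

\emph{The relations.} Let $\Sigma$ consist of the frozen variables and
those attached to the summands of $T$, and let $x_k=\varphi_{\LC_k}$. The
sequence $0\to\LC_{k-1}\to\LC_k^{\oplus2}\to\LC_{k+1}\to0$ and (P3) give
the first relation in \eqref{eq:kron}. For $j\ge1$ the space
$\Ext^1_{\mathcal C}(W_j,\LC_k)$ is one-dimensional. The two non-split
triangles have middle terms $\LC_{k\pm1}$. So (P1) gives the second
relation for $z_j=\varphi_{W_j}$, with $f_k,f'_k$ frozen monomials.

By \eqref{eq:coeff} the ratio $f'_0/f_0=m_1/(m_0g_1)$ does not depend on
$j$. So \eqref{eq:z} shows that $z_j\varphi_P=z_1\varphi_{P'}$ for some
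projective modules $P,P'$. Both sides belong to the basis in (P2). Hence
$W_j$ and $W_1$ are generic in the same component, and $z_j=z_1$. Thus
$\varphi_W=\varphi_{W_0}z_1^n$, where $\varphi_{W_0}$ is a coefficient.
\end{proof}

\section{Decomposition numbers in types $D_4$ and $A_5$}

In this section we fix a Kronecker family and a characteristic $p\ge0$,
and decompose the powers of $z$ into simple modules.

Let $X_k$ be the simple module with class $x_k$. A simple module has
\emph{type $k$} if its class is $ux_k$ for a coefficient $u$. Such
modules are real. We will use twice that $x_k$ does not divide
$ux_{k\pm1}$ in $\AC$.

\subsection{An imaginary module}

\begin{lem}\label{lem:L}
There is a simple module $L$ with class $z$. Every composition factor of
$L^{\circ n}$ commutes with every simple module whose class is a
coefficient.
\end{lem}

\begin{proof}
Put $a=\Lambda(X_1,-)$ and $b=\Lambda(-,X_1)$. Let $S_+$ and $S_-$ have
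classes $f_1x_2$ and $f'_1x_0$, so that $zx_1=[S_+]+[S_-]$.

On modules commuting with $X_1$ we have $b=-a$. So (K4) is an equality
for products of such modules. By \eqref{eq:coeff}, the module
$S_+\circ X_2$ has class $f_2\cdot g_2x_2^2$, and $S_-\circ X_2$ has a
composition factor of class $f_2\cdot m_2$. Applying (K6) to
$x_1x_3=g_2x_2^2+m_2$ gives $|a(S_+)-a(S_-)|=2$.

Expand $z=\sum c_N[N]$ in simple classes. Suppose that $N$ maximises $a$
subject to $c_N\ne0$. By (K3) and (K5), $X_1\nabla N$ occurs in $zx_1$
with coefficient $c_N$, and so it is one of $S_\pm$. The same holds for
$N\nabla X_1$ if $N$ maximises $b$. Hence, whenever $c_N\neq0$,
\[
a(N)\le\max a(S_\pm),\qquad b(N)\le-\min a(S_\pm),
\]
and so $\dd(X_1,N)\le1$.

Let $L$ maximise $a$. It does not commute with $X_1$, since $x_1$ does
not divide $[S_\pm]$. So $\dd(X_1,L)=1$ and both inequalities are
equalities for $L$. Thus $X_1\nabla L$ and $L\nabla X_1$ are the two
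modules $S_\pm$. As $X_1\circ L$ has length two, $[L]x_1=zx_1$, and so
$[L]=z$.

Let $U$ be simple with class a coefficient $u$. Then $L\circ U\circ X_1$
has length two. If $L\circ U$ were not simple, $x_1$ would divide
$u[S_\pm]$. So $L$ commutes with $U$, and (K4) finishes the proof.
\end{proof}

\subsection{Characters}

Let $t_\pm$ be the roots of $t^2-zt+f$ in an algebraic closure of the
fraction field of $\AC$.

\begin{lem}\label{lem:ch}
Let $Y$ be a subquotient of $L^{\circ n}$. Then $[Y]=C(t_+,t_-)$ for a
symmetric homogeneous polynomial $C$ of degree $n$ with coefficients in
$\NM$. Put $\ch Y:=C(t,t^{-1})$. If $S$ has type $k$, then all
composition factors of $Y\circ S$ have a type, and the number of type
$k+j$ is the coefficient of $t^j$ in $\ch Y$.
\end{lem}

\begin{proof}
Put $\tilde x_k=\gamma_kx_k$, where $\gamma_0=1$ and
$\gamma_{k+1}=\gamma_kf_k$. Then
$z\tilde x_k=\tilde x_{k+1}+f\tilde x_{k-1}$, and so
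$\tilde x_k=\alpha t_+^k+\beta t_-^k$ for some $\alpha,\beta$. By
\eqref{eq:z}, $z$ and $x_1/x_0$ are algebraically independent over
$\QM(\Sigma)$. Hence $t_+$, $t_-$ and $\rho=\alpha/\beta$ are
algebraically independent over $\QM$.

Iterating \eqref{eq:kron} shows that the composition factors of
$L^{\circ n}\circ X_k$ are the cluster monomials
$\gamma_k^{-1}f^j\tilde x_{k+n-2j}$ for $0\le j\le n$. Suppose that the
$j$-th occurs $c_j$ times in $Y\circ X_k$, and put
$C_k(s,t)=\sum c_js^{n-j}t^j$. Then
\[
[Y]=\frac{\rho t_+^kC_k(t_+,t_-)+t_-^kC_k(t_-,t_+)}{\rho t_+^k+t_-^k}.
\]
As a function of $\rho$, the right hand side can only have a pole at
$-(t_-/t_+)^k$. The left hand side does not depend on $k$, so there is no
pole. Hence $C_k$ is symmetric and $[Y]=C_k(t_+,t_-)$.
\end{proof}

Let $L_n$ be the unique composition factor of $L^{\circ n}$ whose
character involves $t^{\pm n}$. It occurs exactly once.

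\begin{lem}\label{lem:cup}
Suppose that $M=L_e$ has character $t^e+t^{-e}$, where $e\geq1$. Let $Z$
be the simple module with class $f^e$, and let $c$ be the scalar by which
the $R$-matrix $r$ acts on the composition factor $L_{2e}$ of $M\circ M$.
Then $\im(c-r)$ is non-zero, and all its composition factors are
isomorphic to $Z$. In particular there are non-zero maps
\[
\cup:Z\to M\circ M,\qquad\cap:M\circ M\to Z.
\]
\end{lem}

\begin{proof}
If $S$ has a type, then $M\circ S$ has two composition factors, and both
have a type. If $M$ were real, (K5) would show that $\dd(M,-)$ is smaller
on one of them than on $S$. This cannot go on for ever. So $M$ is not
real, and $r\ne c$ by (K2).

Since $\ch M\circ M=t^{2e}+2+t^{-2e}$, every composition factor other
than $L_{2e}$ has class a multiple of $f^e$, and so is $Z$. Finally
$L_{2e}$ occurs only once, and so does not occur in $\im(c-r)$.
\end{proof}

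\begin{lem}\label{lem:head}
After possibly replacing each $x_k$ by $x_{-k}$, the following hold.
\begin{enumerate}
\item If $S$ has type $k$, then the head of $L_n\circ S$ has type $k+n$
and its socle has type $k-n$.
\item Let $Y\ne0$ be a subquotient of $L^{\circ n}$. Suppose that all
simple quotients of $Y\circ X_0$ have type $n$, and all simple submodules
have type $-n$. Then $Y\cong L_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ have type $k$. By (K3), $L\circ S$ has a simple head $S'$ of type
$k+\epsilon_k$ and a simple socle $S''$ of type $k-\epsilon_k$, where
$\epsilon_k=\pm1$. Convolving with coefficients shows that $\epsilon_k$
only depends on $k$.

Apply Lemma \ref{lem:cup} with $e=1$. By (K1), $\cup$ and $\cap$ give
non-zero maps $Z\circ S\to L\circ S'$ and $L\circ S''\to Z\circ S$. Since
$Z\circ S$ is simple of type $k$, we get $\epsilon_{k\pm1}=\epsilon_k$.
So we may assume that all $\epsilon_k=1$.

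Now $L^{\circ n}\circ S$ has a simple quotient of type $k+n$, which
occurs only once as a composition factor. It is therefore a quotient of
every subquotient in which it occurs, and in particular of $L_n\circ S$.
The socle is treated in the same way. This proves (1).

In (2), exactness of $\circ$ shows that every simple quotient and every
simple submodule of $Y$ is $L_n$. As $L_n$ occurs at most once, $Y$ is
simple.
\end{proof}

\subsection{Symmetric powers}

In this subsection $M$, $Z$ and $c$ are as in Lemma \ref{lem:cup}.

\begin{lem}\label{lem:sym}
We may rescale $r$ so that $c=1$ and $r^2=1$. Then $\im(1-r)\cong Z$.
\end{lem}

\begin{proof}
By (K2) we have $r^2=c^2$. Suppose that $c=0$. Then
$\im r\subset\ker r$. Since $Z$ occurs at most twice in $M\circ M$, we
get $\im r\cong Z$. So $r$ is a composite of maps $\cap$ and $\cup$ as
above.

By (K1), the two maps between the simple modules $Z\circ M$ and
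$M\circ Z$ formed from one $\cup$ and one $\cap$ are isomorphisms. So
$r_1r_2r_1$ has image $(\im r)\circ M$, and $r_2r_1r_2$ has image
$M\circ(\im r)$. These submodules are different, by (K1) applied to
$\cup$ and $M\circ M\to\operatorname{coker}r$. This contradicts (K2). So
we may assume that $c=1$.

If $\im(1-r)$ is not simple, then $Y=\ker(1-r)$ has character
$t^{2e}+t^{-2e}$. Now $1+r$ maps $M\circ M$ to $Y$. It is non-zero, as
otherwise $r$ would be a scalar. Let $S$ be the socle of $M\circ X_0$,
which has type $-e$. By (K1) there is a non-zero map
$M\circ S\to Y\circ X_0$. But the head of $M\circ S$ has type $0$, and
this type does not occur in $Y\circ X_0$.
\end{proof}

Hence the symmetric group $S_a$ acts on $M^{\circ a}$. Let $V_a$ be the
submodule of invariants, and put $\chi_a(t)=t^a+t^{a-2}+\dots+t^{-a}$.

\begin{lem}\label{lem:weyl}
If $p=0$ or $a<p$, then $V_a\cong L_{ae}$ and $\ch V_a=\chi_a(t^e)$. If
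$p>0$, then $\ch L_{pe}=t^{pe}+t^{-pe}$.
\end{lem}

\begin{proof}
We use induction on $a$, the cases $a\le1$ being clear. Let $a\geq2$,
with $a\le p$ if $p>0$. Let $\sigma$ be the averaging idempotent of
$S_{a-1}$, and identify $Z$ with $\im(1-r)$. Consider the maps
\[
V_{a-1}\circ M\xrightarrow{\ 1-r_{a-1}\ }V_{a-2}\circ Z
\xrightarrow{\ \sigma\ }V_{a-1}\circ M.
\]
Both are non-zero by (K1), and the middle term is simple by Lemma
\ref{lem:L}. So the first is surjective and the second is injective. The
kernel of the first is $V_a$. Hence $\ch V_a=\chi_a(t^e)$.

Suppose that $a\ne p$. Averaging over $S_a$ shows that
$V_{a-1}\circ M\cong V_a\oplus(V_{a-2}\circ Z)$. The module $M\circ X_0$
has two composition factors, of types $\pm e$. So by Lemma
\ref{lem:head}(1) the head of $V_{a-1}\circ M\circ X_0$ has at most two
summands, of types $ae$ and $(a-2)e$. The latter is contributed by
$V_{a-2}\circ Z\circ X_0$. So the head of $V_a\circ X_0$ has type $ae$.
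In the same way its socle has type $-ae$. Lemma \ref{lem:head}(2) gives
$V_a\cong L_{ae}$.

Suppose that $a=p$. In the group algebra we have
\[
\sum_{w\in S_p}w=(p-1)!\,\sigma\big(1+(p-1)r_{p-1}\big)\sigma
=-\sigma(1-r_{p-1})\sigma .
\]
So the composite of our two maps has image inside $V_p$. This image is
isomorphic to $V_{p-2}\circ Z$, and the quotient of $V_p$ by it has
character $t^{pe}+t^{-pe}$. By Lemma \ref{lem:ch} this quotient is
simple, and so it is $L_{pe}$.
\end{proof}

\subsection{The simple characters}

\begin{thm}\label{thm:steinberg}
If $p=0$, then $\ch L_n=\chi_n(t)$. If $p>0$ and $n=\sum a_sp^s$ is the
expansion of $n$ in base $p$, then
\[
\ch L_n=\prod_s\chi_{a_s}(t^{p^s}).
\]
Thus $\ch L_n$ is the character of the simple $SL_2$-module $L(n)$ of
highest weight $n$.
\end{thm}

\begin{proof}
For $p=0$ apply Lemma \ref{lem:weyl} with $e=1$. Let $p>0$. By induction
on $s$, that lemma applies to $M=L_e$ for every $e=p^s$.

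Write $n=ae+n'$, where $0<a<p$ and $pe$ divides $n'$. We may assume that
the theorem holds for $n'$. It is enough to show that
$L_{ae}\circ L_{n'}$ is simple, and we use Lemma \ref{lem:head}(2). Put
$W=L_{n'}\circ X_0$. The types occurring in $W$ are all congruent modulo
$2pe$.

Let $S$ be a simple quotient of $L_{ae}\circ W$. Filtering $W$ shows that
$S$ has type $j+ae$ for some type $j$ occurring in $W$. As $L_{ae}$ is a
summand of $M^{\circ a}$, there is a non-zero map
$M^{\circ a}\circ W\to S$. Apply (K1) with $\cup$ a total of $a$ times,
using $Z\circ M\cong M\circ Z$. We obtain a non-zero map
\[
Z^{\circ a}\circ W\to M^{\circ a}\circ S.
\]
The types in the target lie between $j$ and $j+2ae<j+2pe$. So only type
$j$ occurs in the image. The source is isomorphic to
$L_{n'}\circ(Z^{\circ a}\circ X_0)$, whose head has type $n'$. Hence
$j=n'$, and $S$ has type $n$.

Similarly, a simple submodule $S$ of $L_{ae}\circ W$ has type $j-ae$ for
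some type $j$ occurring in $W$. Using $\cap$ we get a non-zero map
$M^{\circ a}\circ S\to Z^{\circ a}\circ W$, whose image only involves
type $j$. So $j=-n'$, and $S$ has type $-n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tame}}\label{sec:prooftame}

Write ${}^p\ell_n\in\AC$ for the class of $L_n$ in characteristic $p$. By
Lemma \ref{lem:L}, $u\cdot{}^p\ell_n$ is the class of a simple module for
every coefficient $u$. By Theorem \ref{thm:steinberg}, $uz^n$ is a sum of
classes $uf^a\cdot{}^p\ell_{n-2a}$.

Proposition \ref{prop:span} now shows that these classes, for the
Kronecker families occurring there, span $\AC$ together with the cluster
monomials. So they are all the simple classes in characteristic $p$.

Cluster monomials stay simple modulo $p$, and for them we take $n=0$. The
class $u\cdot{}^0\ell_n$ has weight at least $n\delta$, and Theorem
\ref{thm:steinberg} gives
\[
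u\cdot{}^0\ell_n=\sum_{a\ge0}\,[\Delta(n):L(n-2a)]\;uf^a\cdot{}^p\ell_{n-2a}.
\]
The module $\Delta(n)$ is multiplicity free, and is simple if $n<p$. This
proves everything except the assertion about $d=p\delta$, which is proved
in \S\ref{sec:tameex}. \qed

\section{Quiver varieties and Schubert calculus}

In this section $Q$ is any Dynkin quiver and $p$ is a prime. We use the
notation of \cite{W1}. Thus $E_V$ is the space of representations of $Q$
on a graded vector space $V$ of dimension $d$. The group
$G_V=\prod GL(V_i)$ acts on it with finitely many orbits and connected
stabilisers.

\subsection{Intersection forms}

The algebra $R(d)$ is the extension algebra of the Lusztig sheaves on
$E_V$, over any coefficient ring \cite{Ma1}. These sheaves are parity in
all Dynkin types \cite{Mc1,Ma2}. So the proof of \cite[Theorem 3.7]{W1}
applies to $Q$. It shows that if the decomposition numbers of $R(d)$ are
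trivial, then the indecomposable summands of the Lusztig sheaves over
$\ZM_p$ stay indecomposable over $\QM_p$.

\begin{lem}\label{lem:form}
Let $\pi:Y\to E_V$ be a proper equivariant map from a smooth connected
variety, such that $\pi_*\underline{\ZM}_p$ is a summand of a Lusztig
sheaf. Let $X$ be the orbit of a point $x$. Suppose that $\pi^{-1}(X)$
has a unique component $Y_0$ of maximal dimension, that $Y_0$ is smooth,
and that $2\dim Y_0=\dim Y+\dim X$. Put $F=Y_0\cap\pi^{-1}(x)$. If
\[
\int_Fc_{\mathrm{top}}(N_{Y_0/Y})
\]
is non-zero and divisible by $p$, then $R(d)$ has non-trivial
decomposition numbers.
\end{lem}

\begin{proof}
Let $\Bbbk$ be $\FM_p$ or $\QM_p$, and let $\tilde N$ be the preimage of
a normal slice to $X$ at $x$. Consider the multiplicity in
$\pi_*\underline{\Bbbk}[\dim Y]$ of the unshifted parity sheaf with
support $\overline X$. By \cite[\S3]{JMW} it is the rank of the
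intersection form of $\tilde N$ on the middle homology of $\pi^{-1}(x)$.

By equivariance and connectedness of the stabiliser, $F$ is smooth and
connected. It is the only component of $\pi^{-1}(x)$ of maximal
dimension, and $2\dim F=\dim\tilde N$. Its normal bundle in $\tilde N$ is
the restriction of $N_{Y_0/Y}$. So the form is the $1\times1$ matrix
given by our integral. The multiplicity is therefore $1$ over $\QM_p$ and
$0$ over $\FM_p$. If the decomposition numbers were trivial, these would
agree.
\end{proof}

\subsection{Schubert problems on a Dynkin diagram}

Colour the vertices $I=I_0\sqcup I_1$ so that neighbours have different
colours. For each $j\in I_1$ choose $k_j,q_j\ge0$, and let $K_j$ be the
tautological bundle on $\Gr(k_j,k_j+q_j)$. Let $\Gr$ be the product of
these Grassmannians.

For $i\in I_0$ let $k_i$, $q_i$ and $K_i$ be the sums of the $k_j$, $q_j$
and $K_j$ over the neighbours $j$ of $i$. Choose a partition with at most
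two distinct parts:
\[
\lambda^i=(u_i^{r_i},v_i^{r'_i}),\qquad q_i\ge u_i\ge v_i\ge0,\qquad
r_i+r'_i\le k_i .
\]
Assume that $\sum|\lambda^i|=\dim\Gr$. Write $s_\lambda[K]$ for the Schur
polynomial in the Chern roots of $K^*$, and set
\[
\NC:=\int_{\Gr}\ \prod_{i\in I_0}s_{\lambda^i}[K_i].
\]

\begin{thm}\label{thm:schubert}
If $\NC$ is non-zero and divisible by $p$, then $R(d)$ has non-trivial
decomposition numbers in characteristic $p$, where
\[
d_j=k_j+q_j\quad(j\in I_1),\qquad
d_i=k_i+q_i-(u_i-v_i)-r'_i\quad(i\in I_0).
\]
\end{thm}

\begin{proof}
The algebra $R(d)$ does not depend on the orientation, so we may orient
all arrows from $I_1$ to $I_0$. Let $M_i$ be the sum of the $V_j$ over
the neighbours of $i\in I_0$. A point of $E_V$ is a tuple of maps
$x_i:M_i\to V_i$. From now on we mostly omit the index $i$, and sums run
over $I_0$. Put $a=k-r-r'$ and $s=a+v$, so that $d_i=s+r+q-u$.

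\emph{The map.} Let $Y$ be the variety of points $x\in E_V$ together with
subspaces $K_j\subset V_j$ and $A\subset B\subset V_i$, of dimensions
$k_j$, $a$ and $s+r$, such that
\[
x(K)\subset A,\qquad x(M)\subset B.
\]
It is a vector bundle over a product of flag varieties. A point of $Y$
gives a flag of subrepresentations, obtained by adding in turn the $A$,
the $K_j$, the $B$, the $V_j$ and the $V_i$. Each step is supported on
one colour. So the refinements to complete flags of a fixed type form a
flag bundle over $Y$. Hence $\pi:Y\to E_V$ yields a summand of a Lusztig
sheaf.

\emph{The top component.} Let $O\subset E_V$ be the irreducible locus
where each $x_i$ has rank $s_i$, and let $X$ be its dense orbit. On $O$
put $S=\im x$. Let $Y'\subset\pi^{-1}(O)$ be the closed subvariety where
$A\subset S$ for all $i$. It is open in a vector bundle over the variety
of tuples $(K_j,\,A\subset S\subset B)$. So it is smooth and irreducible.

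Stratify $\pi^{-1}(O)$ by the numbers $e=\dim A/(A\cap S)$. To get a
point of a stratum we choose $K_j$ and $S\subset B$, then $A\cap S$, then
$A$, then $x$. Hence the dimension of a stratum minus $\dim Y'$ is at
most
\[
\sum\big((a-e)(v+e)-av+e(v+r)-ke\big)=-\sum e(e+r').
\]
This is negative unless all $e=0$. So we may take
$Y_0=Y'\cap\pi^{-1}(X)$, once we know that it is non-empty.

\emph{The normal bundle.} Comparing the tangent bundles of $Y$ and $Y'$
gives, in $K$-theory,
\[
N_{Y'/Y}=\sum\big(\Hom(M/K,B/S)-\Hom(S/A,B/S)\big)=\sum\Hom(P,B/S).
\]
Here $P=x^{-1}(A)/K$ is a vector bundle of rank $q-v$. So the normal
bundle has rank $\sum r(q-v)$. On the other hand
\[
\dim Y'-\dim O=\dim\Gr+\sum\big(av+r(q-u)-kv\big).
\]
These two numbers are equal because $\dim\Gr=\sum(ru+r'v)$. This is the
dimension condition of Lemma \ref{lem:form}.

\emph{The Euler number.} Choose injections $\xi:V_i/S\to\ker x$, and let
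$T$ be the image. They define a section of $\bigoplus\Hom(B/S,P)$ on the
fibre $F$ of $Y'$ over $x$. Its zero scheme consists of the tuples
$(K_j,A,B)$ with
\[
\xi(B/S)\subset K\subset x^{-1}(A).
\]
For each $i$, the triples $(K,A,B)$ satisfying this condition, with $K$
arbitrary in $\Gr(k,M)$, form the standard resolution of
\[
\{K\mid\dim K\cap T\ge r,\ \ \dim K\cap\ker x\ge r+r'\}.
\]
Since $\dim T=q+r-u$ and $\dim\ker x=q+r+r'-v$, this is the Schubert
variety of $\lambda^i$.

Our zero scheme is the fibre product of these resolutions with the map
$\Gr\to\prod_i\Gr(k_i,M_i)$. Varying $(x,\xi)$ translates the resolutions
by arbitrary elements of $\prod GL(M_i)$. By Kleiman's theorem, for
general $(x,\xi)$ the zero scheme consists of $\NC$ reduced points. Hence
$Y_0$ is non-empty, and the integral in Lemma \ref{lem:form} is $\pm\NC$.
\end{proof}

\section{Counterexamples}

It remains to find Schubert problems whose answer is divisible by $p$.
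Let $\nu^\vee$ be the complement of $\nu$ in the $k\times q$ box, and let
$h_a=s_{(a)}$. We will use the rule
\begin{equation}\label{eq:skew}
\int_{\Gr(k,k+q)}s_\lambda[K\oplus K']\,s_\nu[K]=s_{\lambda/\nu^\vee}[K'].
\end{equation}
In particular, as the shape $(a+b,b)/(b)$ is two disjoint rows,
\begin{equation}\label{eq:leaf}
\int_{\Gr(1,b+1)}s_{(a+b,b)}[K\oplus K']=h_a[K']\,h_b[K'].
\end{equation}

\subsection{Types $D_4$ and $A_5$}\label{sec:tameex}

Let $\lambda=(2p-2,p-1)$. In type $D_4$ put $\Gr(1,p)$ on each leaf and
$\lambda$ on the centre. By \eqref{eq:leaf}, $\NC$ is the coefficient of
$(yy')^{p-1}$ in $h_{p-1}(y,y')^2$, which is $p$.

In type $A_5$ put $\Gr(1,p)$, $\lambda$, $\Gr(2,2p)$, $\lambda$,
$\Gr(1,p)$ on the five vertices in order. Then
$\NC=\int_{\Gr(2,2p)}h_{p-1}^4$. Now $h_{p-1}^2$ is the sum of the $p$
classes $s_{(2p-2-j,j)}$ for $0\le j<p$, and each of these partitions is
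its own complement. So again $\NC=p$.

In both cases Theorem \ref{thm:schubert} gives $d=p\delta$. This
completes the proofs of Theorem \ref{thm:tame} and Theorem
\ref{thm:main}(1).

\subsection{Types $D_5$ and $A_6$}

Every quiver in Theorem \ref{thm:main}(2) contains $D_5$ or $A_6$, so it
suffices to treat these two.

Put $T_c=c(c+1)/2$, and let $a$ be minimal with $T_{a+1}\ge p$. Then
$a<\sqrt{2p}$ and $0\le T_{a+1}-p\le a$. By Gauss's theorem on triangular
numbers we can write
\[
T_{a+1}-p=T_{c_1}+T_{c_2}+T_{c_3},\qquad\text{and then } c_1+c_2+c_3\le a.
\]
Put $n_t=a-c_t$, $q=n_1+n_2+n_3$ and $b=q-a\ge0$. Set
$\alpha=(n_2+n_3,n_3)$ and $\beta=(n_1+n_2,n_1)$.

\begin{lem}
We have $\int_{\Gr(3,q+3)}h_ah_bs_\alpha s_\beta=p$.
\end{lem}

\begin{proof}
We have $\beta^\vee=(q,\alpha_1,\alpha_2)$. By Pieri's rule the integral
counts the partitions $\nu$ with $|\nu|=|\alpha|+a$ and
$q\ge\nu_1\ge\alpha_1\ge\nu_2\ge\alpha_2\ge\nu_3\ge0$. Equivalently, it
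counts the solutions of $y_1+y_2+y_3=a$ with $0\le y_t\le n_t$.

There are $T_{a+1}$ non-negative solutions, and $T_{c_t}$ of them have
$y_t>n_t$. No solution violates two of the bounds, because
$c_1+c_2+c_3\le a$.
\end{proof}

In type $D_5$ put $\Gr(3,q+3)$ on the branch vertex, and $\alpha$ and
$\beta$ on the two adjacent leaves. Along the long arm put $(q,b)$ and
then $\Gr(1,b+1)$. By \eqref{eq:leaf} we get $\NC=p$.

In type $A_6$ put on the six vertices, in order,
\[
\Gr(1,b+1),\quad(q,b),\quad\Gr(3,q+3),\quad\mu,\quad
\Gr(3,n_1+2n_2+3),\quad\nu,
\]
where
\[
\mu=(q+n_2,\,q+n_2,\,n_1+n_2,\,n_1+n_2),\qquad\nu=(n_1+n_2,\,n_2).
\]
Then $\nu^\vee=(n_1+2n_2,n_1+n_2,n_2)$. So $\mu/\nu^\vee$ is the disjoint
union of the diagrams of $\alpha$ and $\beta$, each rotated by a half
turn. Hence $s_{\mu/\nu^\vee}=s_\alpha s_\beta$, and \eqref{eq:skew} and
\eqref{eq:leaf} give $\NC=p$.

For $i\in I_0$ the entry $d_i$ is at most the sum of its neighbours. So
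in both cases the height is at most $12q+21$. As $q\le3a<3\sqrt{2p}$,
this is less than $66\sqrt p$. This proves Theorem \ref{thm:main}(2).

\subsection{Long quivers}

Fix non-negative integers $n_0,\dots,n_l$ with $n_0=n_l=0$, and integers
$c_0,\dots,c_{l-1}$ with $0\le c_t\le n_t+n_{t+1}$. In type $A_{2l+1}$
put the Grassmannians $\Gr(2,2n_t+2)$ on the odd vertices. Between the
$t$-th and the next put the partition
$(n_t+n_{t+1}+c_t,\ n_t+n_{t+1}-c_t)$.

\begin{lem}\label{lem:chain}
The number $\NC$ counts the sequences of integers $0\le y_t\le n_t$ with
$|y_t-y_{t+1}|\le c_t\le y_t+y_{t+1}$ for all $t$.
\end{lem}

\begin{proof}
Expand each factor as
$s_\lambda[K\oplus K']=\sum c^\lambda_{\mu\nu}s_\mu[K]s_\nu[K']$. In a
non-zero term, the two partitions on the $t$-th Grassmannian are
complementary. By induction on $t$ both have size $2n_t$. So both equal
$(n_t+y_t,n_t-y_t)$ for some $y_t$. The coefficients
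$c^\lambda_{\mu\nu}$ are then given by the Clebsch-Gordan rule.
\end{proof}

For $\ell\ge1$ consider the block of four steps
\[
(n_0,\dots,n_4)=(1,\,2\ell+1,\,2\ell,\,\ell,\,1),\qquad
(c_0,\dots,c_3)=(2\ell+1,\,\ell,\,\ell,\,\ell).
\]
The first and last conditions say that $y_1=2\ell+1-\eta$ and
$y_3=\ell-\eta'$, with $0\le\eta\le y_0$ and $0\le\eta'\le y_4$. The two
middle conditions then say that $\ell+1-\eta\le y_2\le2\ell-\eta'$. This
leaves $\ell+\eta-\eta'$ choices for $y_2$. So the number of solutions
with given $y_0,y_4\in\{0,1\}$ is the corresponding entry of
\[
G_\ell=\begin{pmatrix}\ell&2\ell-1\\2\ell+1&4\ell\end{pmatrix}
=\ell\begin{pmatrix}1&2\\2&4\end{pmatrix}+J,\qquad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The reversed block gives the transpose $G_\ell^T$.

Let $\mathbf e=(1,0)^T$. Concatenate $s$ blocks, and replace the two
outer bounds $n_t=1$ by $0$. Lemma \ref{lem:chain} shows that any number
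\begin{equation}\label{eq:product}
\mathbf e^TH_1\cdots H_s\,\mathbf e,\qquad
H_i\in\{G_\ell,\,G_\ell^T\mid1\le\ell\le n\},
\end{equation}
occurs as $\NC$ in type $A_{8s+1}$. The dimension vector has entries at
most $4n+4$ on $I_1$, and hence at most $8n+8$ on $I_0$.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
We use a pigeonhole argument, of a kind familiar from the study of
continued fractions modulo $p$. A direct calculation gives
\[
\det G_\ell=1,\qquad G_\ell^TJG_\ell=J,\qquad
G_{\ell'}^TJG_\ell=G_{\ell-\ell'}\quad(\ell>\ell').
\]
For a word $w\in\{1,\dots,n\}^m$ put $g_w=G_{w_1}\cdots G_{w_m}\mathbf e$.
This vector is non-zero modulo $p$. As $n^m>p+1$, two distinct words
$w,w'$ give the same point of $\mathbb P^1(\FM_p)$. So $p$ divides
$g_{w'}^TJg_w$.

Let $k$ be the first place where the words differ, and assume that
$w_k>w'_k$. Then
\[
g_{w'}^TJg_w=\mathbf e^TG^T_{w'_m}\cdots G^T_{w'_{k+1}}\,G_{w_k-w'_k}\,
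G_{w_{k+1}}\cdots G_{w_m}\mathbf e .
\]
This is of the form \eqref{eq:product} with $s\le2m-1$. It is non-zero
because all the matrices have positive entries. Theorem
\ref{thm:schubert} now gives the required counterexample, on a subquiver
of $A_{16m-7}$.
\end{proof}

\end{document}
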